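\documentclass[10pt,reqno]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ead}{\mathcal{E}^{\mathrm{adm}}}
\newcommand{\EY}{\mathcal{E}^{Y}}
\newcommand{\tEY}{\widetilde{\mathcal{E}}^{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\ceq}{\coloneqq}
\numberwithin{equation}{section}

\begin{document}

\title[The Dimension Formula for Yu Transformation Forms]{A Short Proof of the Dimension Formula\\for Yu Transformation Forms}
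\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kina determined the dimensions of the spaces defined by Yu's modular transformation law and deduced an upper bound for the dimensions of the spaces of admissible multiple Eisenstein series. We give a shorter and more elementary proof of this theorem. One Poincar\'e series of variable real weight solves the transformation law explicitly in both odd and even weight. The obstructions in even weight form an ideal of the ring of modular forms, which we identify by estimating one series of weight $12$ at one point. The proof uses no cocycles, Petersson products, Hecke operators, $L$-functions, or Eichler--Shimura theory.
\end{abstract}

\maketitle

\section{Introduction and Definitions}

For $\tau$ in the upper half-plane $\HH$, let $\prec$ be the order on the points $m\tau+n$ of $\ZZ\tau+\ZZ$ given by the lexicographic order on the pairs $(m,n)$. The multiple Eisenstein series, which go back to Gangl, Kaneko, and Zagier \cite{GKZ06}, are the functions
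$$G(k_1,\dots,k_r)(\tau)\ceq\lim_{M\to\infty}\lim_{N\to\infty}
\sum_{\substack{0\prec\omega_1\prec\dots\prec\omega_r\\ \omega_i=m_i\tau+n_i,\ |m_i|<M,\ |n_i|<N}}
\omega_1^{-k_1}\cdots\omega_r^{-k_r}\qquad(k_1,\dots,k_r\ge2).$$
Let $\E_k$ be the real span of those of weight $k_1+\dots+k_r=k$. The admissible ones, for which $k_r\ge3$, span a subspace $\Ead_k$. In weight $0$, both spaces are $\RR$ by convention.

Write $u\in\QQ$ in lowest terms as $d/c$ with $c\ge1$. Let $\gamma_u\in\SL_2(\ZZ)$ have bottom row $(c,d)$, and put $J_u(\tau)\ceq c\tau+d$. For a $1$-periodic function $f$ on $\HH$, set
$$f|_k\gamma_u\ceq J_u^{-k}\cdot(f\circ\gamma_u),\qquad
f^{\flat_k}(\tau)\ceq(-1)^k\overline{f(-\overline\tau)},\qquad
\sigma_k(f)\ceq f-f^{\flat_k}.$$
By periodicity, the choice of $\gamma_u$ does not matter. On a power series in $q=e^{2\pi i\tau}$, the involution $\flat_k$ conjugates the coefficients and multiplies them by $(-1)^k$. Every multiple Eisenstein series is such a power series (see \cite[Theorem 2.1]{Yu26}). We recall three further facts, due to Bachmann and Kanno and to Yu.

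\begin{thm}[{\cite[Proposition 2.1]{BK26}, \cite[Lemma 4.6, Theorem 1.5]{Yu26}}]\label{thm:known}
For $k\ge0$, we have $\E_k=\sum_{2a+j=k}G(2)^a\Ead_j$ and $\sigma_k(\E_k)\subseteq\sum_{j<k}\E_j$. Every $f\in\Ead_k$ satisfies
\begin{equation}\label{eq:Yu}
f|_k\gamma_u=(-1)^kf+\sum_{w\in\QQ,\ w\le u}\sigma_k(f)|_k\gamma_w\qquad(u\in\QQ),\tag{Yu}
\end{equation}
where the sum converges absolutely at each point of $\HH$.
\end{thm}

Kina \cite{Kin26} turned these properties into a definition.

\begin{definition}
The real vector spaces $\EY_k$ of \emph{Yu transformation forms} and the spaces
$$\tEY_m\ceq\sum_{\substack{a,j\ge0\\2a+j=m}}G(2)^a\EY_j,\qquad \W_m\ceq\sum_{l\le m}\tEY_l$$
are defined by recursion on the weight. They are zero in negative weight. For $k\ge0$, a function $f$ on $\HH$ lies in $\EY_k$ if
\begin{enumerate}[label=\textbf{(C\arabic*)}]
\item $f$ is $1$-periodic and holomorphic, both on $\HH$ and at $i\infty$;
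\item \eqref{eq:Yu} holds, and the sum in it converges absolutely;
\item $\sigma_k(f)\in\W_{k-1}$.
\end{enumerate}
\end{definition}

If $\Ead_j\subseteq\EY_j$ for all $j<k$, then Theorem \ref{thm:known} gives $\sigma_k(\Ead_k)\subseteq\W_{k-1}$. Hence, by induction,
\begin{equation}\label{eq:inclusion}
\Ead_k\subseteq\EY_k\qquad\text{and}\qquad\E_k\subseteq\tEY_k.
\end{equation}
This is our only use of Theorem \ref{thm:known}, and it is the same as in \cite{Kin26}. Our subject is the main theorem of that paper. Put
$$\mathsf E(X)\ceq\frac1{1-X^2},\quad \mathsf O(X)\ceq\frac{X^3}{1-X^2},\quad
\mathsf M(X)\ceq\frac1{(1-X^4)(1-X^6)},\quad \mathsf S(X)\ceq X^{12}\mathsf M(X),$$
and let $\preceq$ denote coefficientwise inequality.

\begin{thm}[{\cite[Theorem 3.10]{Kin26}}]\label{thm:main}
We have
$$\sum_{k\ge0}\dim\Ead_k\,X^k\preceq\sum_{k\ge0}\dim\EY_k\,X^k=\frac{\mathsf M(X)-\mathsf S(X)}{1-\mathsf E(X)\mathsf O(X)}.$$
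\end{thm}

Like Kina, we compute the kernel and the image of $\sigma_k$ on $\EY_k$. In even weight, the image is the kernel of a Poincar\'e series map $P_k$ with values in cusp forms. The difficulty lies in two steps, and we replace both.

The first step is to construct $f\in\EY_k$ with a prescribed value $h=\sigma_k(f)$. In \cite[Theorem 3.2, Lemma 3.6, Theorem 3.7]{Kin26}, the two parities are treated separately. In even weight, a cocycle is built, trivialized by a quotient of two auxiliary Poincar\'e series, and the result is corrected by a modular form. We let the weight vary instead, and obtain in both parities
$$f=\lim_{s\to k}\frac{P_s(h)}{1-e^{-\pi is}}.$$

The second step is to show that $P_k$ is surjective. In \cite[Theorem 3.5]{Kin26}, this is done by Rankin--Selberg unfolding against a basis of Hecke eigenforms, followed by Euler products, functional equations, and the Eichler--Shimura theorem. We observe that the images of the maps $P_k$ are stable under multiplication by modular forms. It then suffices to find one nonzero Poincar\'e series of weight $12$, and the triangle inequality does this.

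Several ingredients have earlier sources. The lemmas of Section \ref{sec:prop} are condensed from \cite[Section 2]{Kin26}, and the limit along $\gamma_{-n}$ used there comes from \cite{BK26}. Lemma \ref{lem:cusp}, the seed $G(3)-\zeta(3)$, and the final count also appear in \cite{Kin26}. We prove everything that we need from that paper. For $h=1$, the series $P_s(h)$ is an Eisenstein series of nonintegral weight, whose transformation law is classical \cite{Lew72}; see also \cite{LZ01,BC13}. Kimoto and Wakayama \cite[Section 6]{KW19} differentiate such Eisenstein series in the weight to obtain automorphic integrals. Pulling a modular form out of a Poincar\'e series is a standard device; see, for example, \cite{Wil18}.

Section \ref{sec:prop} collects the properties of $\EY_k$ that we use, and Section \ref{sec:dim} proves Theorem \ref{thm:main}.

\section*{Use of AI}
This note was written by Claude, an AI model.

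\section{Properties of $\EY_k$}\label{sec:prop}

Let $M_k$ be the real space of modular forms of weight $k$ for $\SL_2(\ZZ)$ with real Fourier coefficients, and let $S_k$ be its subspace of cusp forms. We use the classical facts that $\sum_k\dim M_k\,X^k=\mathsf M(X)$, that $S_k=\Delta M_{k-12}$ for the discriminant $\Delta$, and that $G(2)$ has real Fourier coefficients and satisfies
\begin{equation}\label{eq:G2}
G(2)|_2\gamma_u=G(2)-\frac{\pi i}{\tau+u}.
\end{equation}
We take $\gamma_0=S\ceq\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. For $\varepsilon>0$, let $\HH_\varepsilon\ceq\{\tau\mid\Img\tau\ge\varepsilon\}$. If $\alpha>2$, the series $\sum_{w\in\QQ}|J_w|^{-\alpha}$ converges locally uniformly, and comparing the sum over $d$ with an integral gives
\begin{equation}\label{eq:lattice}
\sum_{w\in\QQ}|J_w(\tau)|^{-\alpha}\ll\sum_{c\ge1}(c\Img\tau)^{1-\alpha}\ll(\Img\tau)^{1-\alpha}\qquad(\tau\in\HH_\varepsilon).
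\end{equation}

\begin{lem}\label{lem:basic}
The following hold.
\begin{enumerate}
\item The kernel of $\sigma_k$ on $\EY_k$ is $M_k$.
\item We have $M_r\EY_k\subseteq\EY_{r+k}$, and hence $M_r\W_m\subseteq\W_{r+m}$.
\item The involution $\flat_k$ preserves $\W_m$ and acts on $\W_m/\W_{m-1}$ as $(-1)^{k-m}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An element $f$ of $M_k$ satisfies \textbf{(C1)}--\textbf{(C3)} with $\sigma_k(f)=0$. Conversely, let $f\in\EY_k$ with $\sigma_k(f)=0$. Then $f|_kS=(-1)^kf$, so $f=f|_kS^2=(-1)^kf$. Thus $f=0$, or else $k$ is even and $f$ is modular with real coefficients.

(2) Multiplication by $g\in M_r$ commutes with the slash operators and with $\sigma$, the weight being raised by $r$. So it preserves \textbf{(C1)} and \textbf{(C2)}, and it preserves \textbf{(C3)} by induction on $k$.

(3) For $f\in\EY_j$, we have $(G(2)^af)^{\flat_k}=(-1)^{k-j}G(2)^a(f-\sigma_j(f))$ and $G(2)^a\sigma_j(f)\in\W_{2a+j-1}$.
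\end{proof}

Let $\W_{k-3}^-$ be the $(-1)$-eigenspace of $\flat_k$ on $\W_{k-3}$.

\begin{lem}\label{lem:drop}
We have $\W_m=\tEY_m\oplus\W_{m-1}$ and $\sigma_k(\EY_k)\subseteq\W_{k-3}^-$.
\end{lem}

\begin{proof}
Let $n\to\infty$ through the integers. Pointwise, $G(2)|_2\gamma_{-n}\to G(2)$ by \eqref{eq:G2}, and $f|_j\gamma_{-n}\to(-1)^jf$ for $f\in\EY_j$ by \textbf{(C2)}. Raising the weight of the slash operator by one divides by $J_{-n}=\tau-n$. Therefore the linear map
$$\lambda_m(h)\ceq(-1)^m\lim_{n\to\infty}h|_m\gamma_{-n}\qquad(h\in\W_m)$$
is the identity on $\tEY_m$ and zero on $\W_{m-1}$. This proves the first claim and shows that $\ker\lambda_m=\W_{m-1}$.

Now let $h=\sigma_k(f)\in\W_{k-1}$ with $f\in\EY_k$. By \textbf{(C2)}, the series $\sum_{n\ge1}(\tau-n)^{-1}\,h|_{k-1}\gamma_{-n}$ converges absolutely. This forces $\lambda_{k-1}(h)=0$, so $h\in\W_{k-2}$. Since $\flat_k$ is an involution, $h^{\flat_k}=-h$. But $h^{\flat_k}\equiv h$ modulo $\W_{k-3}$ by Lemma \ref{lem:basic}(3). Hence $h\in\W_{k-3}^-$.
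\end{proof}

\begin{lem}\label{lem:bound}
For $h\in\W_m$, the functions $h|_m\gamma_u$ $(u\in\QQ)$ are uniformly bounded on $\HH_\varepsilon$. In particular, for $h\in\W_{k-3}$,
\begin{equation}\label{eq:cubic}
h|_k\gamma_w\ll|J_w|^{-3}\qquad(w\in\QQ,\ \tau\in\HH_\varepsilon).
\end{equation}
\end{lem}

\begin{proof}
We use induction on $m$, the case $m<0$ being trivial. By \eqref{eq:G2} and $|J_u|\ge|\tau+u|\ge\varepsilon$, it is enough to bound $f|_j\gamma_u$ for $f\in\EY_j$ with $j\le m$. The function $f$ is bounded on $\HH_\varepsilon$ by \textbf{(C1)}. Lemma \ref{lem:drop} and the induction hypothesis give $\sigma_j(f)|_j\gamma_w\ll|J_w|^{-3}$. Now apply \eqref{eq:Yu} and \eqref{eq:lattice}.
\end{proof}

\begin{lem}\label{lem:direct}
The sum $\tEY_m=\sum_{a\ge0}G(2)^a\EY_{m-2a}$ is direct.
\end{lem}

\begin{proof}
Fix $\tau$. For $f\in\EY_j$, the law \eqref{eq:Yu} and the bound \eqref{eq:cubic} give
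$$f|_j\gamma_{-n}-(-1)^jf\ll\sum_{c\ge1}\sum_{d\le-cn}|d|^{-3}\ll n^{-2}.$$
Suppose that $\sum_aG(2)^af_a=0$ with $f_a\in\EY_{m-2a}$. Applying $(-1)^m|_m\gamma_{-n}$, we find
$$0=\sum_a\Bigl(G(2)-\frac{\pi i}{\tau-n}\Bigr)^af_a+O(n^{-2})
=-\frac{\pi i}{\tau-n}\sum_{a\ge1}aG(2)^{a-1}f_a+O(n^{-2}).$$
So the last sum vanishes for every $\tau$. By induction on $m$, we get $f_a=0$ for $a\ge1$, and then $f_0=0$.
\end{proof}

\section{The Dimension Formula for $\EY_k$}\label{sec:dim}

Put $\gamma_\infty\ceq I$ and $J_\infty\ceq1$, and regard $\infty$ as the largest element of $\PP^1(\QQ)$. For each $\tau$, the argument $\arg J_w(\tau)\in[0,\pi)$ is then strictly decreasing in $w$. With this branch, the definition $f|_s\gamma_w\ceq J_w^{-s}\cdot(f\circ\gamma_w)$ makes sense for every real $s$. For $h\in\W_{k-3}$ and real $s$ with $|s-k|\le1/4$, define
$$P_s(h)\ceq\sum_{w\in\PP^1(\QQ)}h|_s\gamma_w.$$
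By \eqref{eq:cubic}, the term $h|_s\gamma_w=J_w^{k-s}\,h|_k\gamma_w$ and its derivative in $s$ are $\ll|J_w|^{-5/2}$ on $\HH_\varepsilon$, uniformly in $s$. Hence the series may be differentiated termwise in $s$, and both $P_s(h)$ and $\partial_sP_s(h)$ are holomorphic in $\tau$. They are $1$-periodic, since $\tau\mapsto\tau+1$ turns the term of index $w$ into that of index $w+1$. By \eqref{eq:lattice}, they satisfy \textbf{(C1)}, with
\begin{equation}\label{eq:const}
P_s(h)(i\infty)=h(i\infty),\qquad \partial_sP_s(h)(i\infty)=0.
\end{equation}

\subsection{The image of $\sigma_k$}

\begin{lem}\label{lem:real-weight}
Let $h\in\W_{k-3}^-$, $u\in\QQ$, and $\xi\ceq e^{-\pi is}$. Then
\begin{align}
P_s(h)|_s\gamma_u&=\xi P_s(h)+(1-\xi)\sum_{w\le u}h|_s\gamma_w,\label{eq:P-slash}\\
P_s(h)^{\flat_k}&=-\overline\xi P_s(h)-(1-\overline\xi)h.\label{eq:P-flat}
\end{align}
\end{lem}

\begin{proof}
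Right multiplication by $\gamma_u$ permutes the bottom rows of $\SL_2(\ZZ)$, taken up to sign. So there is a bijection $w\mapsto t$ of $\PP^1(\QQ)$ such that
$$h(\gamma_w\gamma_u\tau)=h(\gamma_t\tau)\qquad\text{and}\qquad J_w(\gamma_u\tau)J_u(\tau)=\pm J_t(\tau).$$
The number $\arg J_w(\gamma_u\tau)+\arg J_u(\tau)$ lies in $[\arg J_u(\tau),\arg J_u(\tau)+\pi)$ and is congruent to $\arg J_t(\tau)$ modulo $\pi$. By monotonicity, it equals $\arg J_t(\tau)$ if $t\le u$, and $\arg J_t(\tau)+\pi$ if $t>u$. Thus
$$P_s(h)|_s\gamma_u=\sum_{t\le u}h|_s\gamma_t+\xi\sum_{t>u}h|_s\gamma_t,$$
which is \eqref{eq:P-slash}.

For $w\in\QQ$ and $\gamma_w=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, we may use $\gamma_{-w}=\left(\begin{smallmatrix}-a&b\\c&-d\end{smallmatrix}\right)$. Then $\gamma_w(-\overline\tau)=-\overline{\gamma_{-w}\tau}$, and $J_w(-\overline\tau)=-\overline{J_{-w}(\tau)}$ has argument $\pi-\arg J_{-w}(\tau)$. Therefore
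$$(h|_s\gamma_w)^{\flat_k}=\overline\xi\,h^{\flat_k}|_s\gamma_{-w}=-\overline\xi\,h|_s\gamma_{-w}.$$
Summing over $w\in\QQ$ and adding $h^{\flat_k}=-h$ gives \eqref{eq:P-flat}.
\end{proof}

\begin{thm}\label{thm:image}
An element $h\in\W_{k-3}^-$ lies in $\sigma_k(\EY_k)$ if and only if $k$ is odd or $P_k(h)=0$. In that case, a preimage is
\begin{equation}\label{eq:lift}
F\ceq\lim_{s\to k}\frac{P_s(h)}{1-e^{-\pi is}}=
\begin{cases}
\dfrac12P_k(h),&k\text{ odd},\\[3mm]
\displaystyle-\frac1{\pi i}\sum_{w\in\QQ}(\log J_w)\,h|_k\gamma_w,&k\text{ even}.
\end{cases}
\end{equation}
\end{thm}

\begin{proof}
For $s\ne k$, put $F_s\ceq P_s(h)/(1-\xi)$. Since $-\overline\xi/(1-\overline\xi)=1/(1-\xi)$, Lemma \ref{lem:real-weight} says that
$$F_s|_s\gamma_u=\xi F_s+\sum_{w\le u}h|_s\gamma_w\qquad\text{and}\qquad F_s-F_s^{\flat_k}=h.$$
Let $s\to k$, so that $\xi\to(-1)^k$. If $k$ is odd, then $F_s\to\frac12P_k(h)$ pointwise. If $k$ is even and $P_k(h)=0$, then $F_s\to\frac1{\pi i}\partial_sP_s(h)\big|_{s=k}$, because $1-\xi\sim\pi i(s-k)$. This gives \eqref{eq:lift}, and $F$ satisfies \textbf{(C1)} in both cases. In the limit, the two identities above give $\sigma_k(F)=h$ and \eqref{eq:Yu}. Hence $F\in\EY_k$.

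Conversely, let $k$ be even and $h=\sigma_k(f)$ with $f\in\EY_k$. Then $f|_kS-f=\sum_{w\le0}h|_k\gamma_w$. Applying $|_kS$ replaces $w$ by $-1/w$ and gives $f-f|_kS=\sum_{0<w\le\infty}h|_k\gamma_w$. Adding the two equations, we get $P_k(h)=0$.
\end{proof}

\subsection{The image of $P_k$ in even weight}

\begin{lem}\label{lem:cusp}
If $k$ is even, then $P_k(\W_{k-3}^-)\subseteq iS_k$.
\end{lem}

\begin{proof}
We first show by induction on $m$ that the elements of $\W_m$ have real constant terms. It suffices to treat $f\in\EY_m$. By Lemma \ref{lem:basic}(1), $f$ differs from the preimage \eqref{eq:lift} of $\sigma_m(f)$ by an element of $M_m$. By \eqref{eq:const}, the constant term of this preimage is $0$ or $\frac12\sigma_m(f)(i\infty)$, which is real by induction.

Now let $h\in\W_{k-3}^-$. Its Fourier coefficients are purely imaginary, so $h(i\infty)=0$. Take $s=k$, so that $\xi=1$. Then $P_k(h)$ is modular by \eqref{eq:P-slash}, has purely imaginary coefficients by \eqref{eq:P-flat}, and vanishes at $i\infty$ by \eqref{eq:const}.
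\end{proof}

Grouping lattice points by slope gives $G(3)=\zeta(3)P_3(1)$, which lies in $\EY_3$ by Theorem \ref{thm:image}. Hence $\W_3$ contains
\begin{equation}\label{eq:H}
H\ceq G(3)-\zeta(3)=\sum_{m\ge1}\sum_{n\in\ZZ}\frac1{(m\tau+n)^3}=4\pi^3i\sum_{n\ge1}\Bigl(\sum_{d\mid n}d^2\Bigr)q^n,
\end{equation}
where the last equality is the Lipschitz formula.

\begin{lem}\label{lem:nonzero}
We have $P_{12}(H)\ne0$.
\end{lem}

\begin{proof}
We evaluate at $\rho=e^{2\pi i/3}$. For $w\in\{0,1,\infty\}$, the number $J_w(\rho)$ is a sixth root of unity and $\gamma_w\rho\in\rho+\ZZ$. These three terms therefore contribute $3H(\rho)$. At $\rho$ we have $q=-x$, where $x=e^{-\pi\sqrt3}$ lies between $1/250$ and $1/200$. Since $\sum_{d\mid n}d^2\le n^3\le8^{n-1}$,
$$|3H(\rho)|\ge12\pi^3x\Bigl(1-\frac{8x}{1-8x}\Bigr)>\frac{372}{250}\cdot\frac{23}{24}>1.$$

To bound the other terms, put $Z\ceq\frac12\sum_{0\ne\omega\in\ZZ[\rho]}|\omega|^{-3}$. The nonzero points of $\ZZ[\rho]$ lie on concentric regular hexagons. The first carries the six units, and the $n$th carries $6n$ points, each of modulus at least $n\sqrt3/2$. Thus
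$$Z\le3+\frac8{\sqrt3}\bigl(\zeta(2)-1\bigr)<3+4.62\cdot0.645<6.$$
By the lattice sum in \eqref{eq:H}, the value $(H|_3\gamma_w)(\rho)$ is the sum of $\omega^{-3}$ over the points of $\ZZ[\rho]$ lying strictly on one side of a line through $0$. So its modulus is at most $Z$. For $w\notin\{0,1,\infty\}$, the numbers $\pm J_w(\rho)$ are distinct nonzero nonunits of $\ZZ[\rho]$, and so have modulus at least $\sqrt3$. These terms therefore contribute, in modulus, at most
$$Z\sum_{w\ne0,1,\infty}|J_w(\rho)|^{-9}\le\frac Z{27}\sum_{w\ne0,1,\infty}|J_w(\rho)|^{-3}\le\frac{Z(Z-3)}{27}<\frac23.$$
Hence $P_{12}(H)(\rho)\ne0$.
\end{proof}

\begin{thm}\label{thm:onto}
If $k$ is even, then $P_k(\W_{k-3}^-)=iS_k$.
\end{thm}

\begin{proof}
For $g\in M_{k-12}$, the product $gH$ lies in $\W_{k-9}$ by Lemma \ref{lem:basic}(2) and has purely imaginary coefficients. Thus $gH\in\W_{k-3}^-$. In particular $H\in\W_9^-$, so Lemmas \ref{lem:cusp} and \ref{lem:nonzero} give $P_{12}(H)=iC\Delta$ with $C\in\RR\setminus\{0\}$. Since $g$ is modular,
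$$P_k(gH)=gP_{12}(H)=iCg\Delta.$$
These forms exhaust $iS_k=i\Delta M_{k-12}$. The opposite inclusion is Lemma \ref{lem:cusp}.
\end{proof}

\subsection{The dimension formula for $\EY_k$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:basic}(1) and \ref{lem:drop} and Theorems \ref{thm:image} and \ref{thm:onto}, the sequence
$$0\longrightarrow M_k\longrightarrow\EY_k\xrightarrow{\ \sigma_k\ }\W_{k-3}^-\longrightarrow iS_k\longrightarrow0$$
is exact. Here the map to $iS_k$ is $P_k$ for even $k$, while $S_k=0$ for odd $k$. By induction on $k$, all these spaces are finite-dimensional. Lemmas \ref{lem:basic}(3) and \ref{lem:drop} show that the involution $\flat_k$ acts on $\W_m/\W_{m-1}\cong\tEY_m$ as $(-1)^{k-m}$. Counting the eigenvalue $-1$ on $\W_{k-3}$, we obtain
$$\dim\EY_k=\dim M_k-\dim S_k+\sum_{b\ge0}\dim\tEY_{k-3-2b}.$$
Let $D(X)\ceq\sum_{k\ge0}\dim\EY_k\,X^k$. Lemma \ref{lem:direct} gives $\sum_m\dim\tEY_m\,X^m=\mathsf E(X)D(X)$, so the recursion reads
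$$D(X)=\mathsf M(X)-\mathsf S(X)+\mathsf O(X)\mathsf E(X)D(X).$$
This is the equality in the theorem. The inequality follows from \eqref{eq:inclusion}.
\end{proof}

\begin{cor}[{\cite[Corollary 3.11]{Kin26}}]
We have
$$\sum_{k\ge0}\dim\E_k\,X^k\preceq\sum_{k\ge0}\dim\tEY_k\,X^k=\frac{\mathsf M(X)-\mathsf S(X)}{1-X^2-\mathsf O(X)}.$$
\end{cor}

\begin{proof}
The middle series is $\mathsf E(X)D(X)$, and $\E_k\subseteq\tEY_k$ by \eqref{eq:inclusion}.
\end{proof}

\end{document}
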